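\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\title{Knotted chiral plasmas and sphalerons in dissipative relativistic hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{We construct exact, smooth, finite energy solutions of first order anomalous hydrodynamics in 3+1 dimensional Minkowski space, in which the gauge field is generated by the fluid and acts back on it. The equation of state is a general conformal one, and the shear viscosity and conductivities need not vanish. One family describes expanding plasmas whose magnetic lines realize any prescribed knot or link. A second family, built on the Hopf fibration, carries chiral magnetic and chiral vortical currents and converts magnetic helicity into chiral charge. It reduces without approximation to ordinary differential equations, which we solve in closed form in several cases. We obtain exact formulas for the chiral charge produced and the electric charge separated, and prove that the simplest knot is linearly stable against perturbations of any shape. We also construct $SU(2)$ sphalerons coupled to a conducting chiral fluid.}
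\begin{document}
\maketitle
\flushbottom
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\dv}{\mathrm{div}\,}

\section{Introduction and motivation}

A hot plasma of massless fermions is described at long distances by relativistic hydrodynamics, and the triangle anomaly survives in this description. It adds to the currents terms along the magnetic field and along the vorticity \cite{FKW,holo,SS,NO}. These chiral magnetic and chiral vortical effects link the topology of a gauge field to the transport of charge, and are studied for this reason in heavy ion collisions and in the early universe \cite{JS}. The process to be modelled has several steps. A localized gauge field changes its topology, the anomaly creates chirality, the chirality drives a current, and the current changes the field.

Mahato \cite{Mahato} gave analytic solutions aimed at this process. The main one is a $U(1)$ configuration based on the Hopf map, following Kamchatnov \cite{Kam}. It is static, so it carries Chern--Simons charge without changing it. It has no dissipation, its chiral conductivities are constants, and its equation of state is read off afterwards. The field is maintained by an external current, and the enthalpy density falls as $|\vec x|^{-2}$, so the energy is infinite. Time dependence, dissipation, prescribed equations of state, stability and non-abelian fields were left open there.

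Later work has treated parts of the problem. Helical and knotted fields with a chiral magnetic current were studied in \cite{Chernodub,HKY,XQW}, without solving for the motion and heating of the medium. Anomalous magnetohydrodynamics with finite conductivity was solved for boost invariant flow in \cite{Siddique}. That plasma is infinite and has neither vorticity nor linked field lines, and the analytic solutions are expansions in the anomaly coefficient. The knotted relativistic flows of \cite{AHNS} are null and pressureless. Recent exact electromagnetic fields in expanding plasmas are obtained on prescribed Bjorken or Gubser flows \cite{Francao,Bjorken26}. We know of no exact localized solution of the fully coupled anomalous equations.

Here we construct such solutions by working on the cylinder $\mathbb R\times S^3$ and mapping to flat space. This device is well known for fluids without dynamical gauge fields \cite{FGMP,BLLM,HNX} and for gauge fields in vacuum \cite{LS,LZ}. What we add is the solution of the two together, with the anomaly and with dissipation.

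Section 2 gives the equations. In section 3 we find plasmas that sustain magnetic knots of every type. In section 4 we add vorticity and chirality production, and compute the chiral charge and the charge separation, eqs.~\eqref{dQ5} and \eqref{dipole}. Section 5 proves linear stability of the simplest knot, and section 6 treats the $SU(2)$ sphaleron. Lengths are in units of the initial size $L$ of the plasma. By exact we mean that the first order equations of section 2 hold with no further approximation.

\section{Equations for anomalous magnetohydrodynamics}

An anomalous current cannot be the source in Maxwell's equations. We therefore replace the single current of \cite{Mahato} by an electric current $j^\mu$ and an axial current $j_5^\mu$:
\begin{equation}\label{eom}
\nabla_\mu T^{\mu\nu}=F^{\nu\lambda}j_\lambda,\qquad
\nabla_\mu j_5^\mu=C E^\mu B_\mu,\qquad
\nabla_\nu F^{\mu\nu}=j^\mu,\qquad F=dA .
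\end{equation}
There is no external current. The signature is $(-,+,+,+)$, $\epsilon^{0123}=1$ in an orthonormal frame, and $C>0$. For one Dirac fermion $C=e^2/2\pi^2$. We write $E^\mu=F^{\mu\nu}u_\nu$, $B^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}u_\nu F_{\rho\sigma}$, $\omega^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho u_\sigma$ and $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. The constitutive relations are
\begin{align}
T^{\mu\nu}&=\varepsilon u^\mu u^\nu+P\Delta^{\mu\nu}+q_B(u^\mu B^\nu+u^\nu B^\mu)-\eta\Sigma^{\mu\nu},\nonumber\\
j^\mu&=nu^\mu+\sigma V^\mu+\sigma_\times V_5^\mu+\xi_BB^\mu+\xi\omega^\mu,\label{const}\\
j_5^\mu&=n_5u^\mu+\sigma_\times V^\mu+\sigma_5V_5^\mu+\xi_{5B}B^\mu+\xi_5\omega^\mu,\nonumber
\end{align}
where, with $\alpha=\mu/T$ and $\alpha_5=\mu_5/T$,
\begin{gather}
V^\mu=E^\mu-T\Delta^{\mu\nu}\partial_\nu\alpha,\qquad V_5^\mu=-T\Delta^{\mu\nu}\partial_\nu\alpha_5,\nonumber\\
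\Sigma^{\mu\nu}=\Delta^{\mu\rho}\Delta^{\nu\sigma}(\nabla_\rho u_\sigma+\nabla_\sigma u_\rho)-\tfrac23\Delta^{\mu\nu}\nabla\cdot u .
\end{gather}
The anomaly fixes the parity odd coefficients \cite{SS,NO}. With $h=\varepsilon+P$,
\begin{equation}\label{xiB}
\xi_B=C\mu_5-n\beta,\qquad \xi_{5B}=C\mu-n_5\beta,\qquad q_B=C\mu\mu_5-h\beta .
\end{equation}
Here $\beta$ records the definition of the fluid velocity. The Landau frame has $\beta=C\mu\mu_5/h$, while $\beta=0$ gives the magnetic terms their no-drag form \cite{SY}. Our results hold for both choices unless we name one. The vortical terms are always taken in the Landau frame. For a Dirac fermion they are
\begin{gather}
\xi=2C\mu\mu_5-\frac{nq_\omega}{h},\qquad
\xi_5=C\mu^2+\frac{\mu_5^2}{2\pi^2}+\frac{T^2}{6}-\frac{n_5q_\omega}{h},\nonumber\\
q_\omega=2C\mu^2\mu_5+\frac{\mu_5^3}{3\pi^2}+\frac{\mu_5T^2}{3}.
\end{gather}

All coefficients are smooth functions of $(T,\mu,\mu_5)$, and we make three assumptions about them.
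\begin{enumerate}
\item The fluid is conformal. Thus $\varepsilon=3P>0$, there is no bulk viscosity, and each coefficient is homogeneous in $(T,\mu,\mu_5)$, with degree equal to its mass dimension.
\item It respects charge conjugation, so $n$, $\sigma_\times$, $\xi$, $\xi_{5B}$ and $q_B$ are odd in $\mu$ and the other coefficients are even.
\item It is thermodynamically stable. The function $\varepsilon(s,n,n_5)$, where $s$ is the entropy density, has positive definite Hessian on a convex domain. Also $\eta\ge0$ and the conductivity matrix is positive semidefinite.
\end{enumerate}
By the first assumption the equations are Weyl covariant \cite{Loga}. A solution for a metric $\hat g$ gives a solution for $g=\Omega^2\hat g$ through
\begin{equation}\label{weyl}
u^\mu=\Omega^{-1}\hat u^\mu,\qquad (T,\mu,\mu_5)=\Omega^{-1}(\hat T,\hat\mu,\hat\mu_5),\qquad A_\mu=\hat A_\mu .
\end{equation}
Indeed, every term in the currents then scales as $\Omega^{-4}$, the traceless tensor $T^{\mu\nu}$ scales as $\Omega^{-6}$, and these are the weights that preserve \eqref{eom}.

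\section{Solutions by conformal mapping}

Let $r=|\vec x|$ and $t\pm r=\tan\frac12(\tau\pm\rho)$. The Minkowski metric becomes
\begin{equation}\label{map}
ds^2=\Omega^2(-d\tau^2+d\rho^2+\sin^2\!\rho\,ds^2_{S^2}),\qquad
\Omega=\tfrac12\sqrt{[1+(t+r)^2][1+(t-r)^2]} .
\end{equation}
Minkowski space is the region $|\tau|+\rho<\pi$ of the cylinder, and $\Omega^{-1}=\cos\tau+\cos\rho$. We describe the unit sphere $S^3\subset\mathbb C^2$ by
\begin{equation}\label{z}
z_1=\frac{x_1+ix_2}{\Omega},\qquad z_2=\frac{1+t^2-r^2+2ix_3}{2\Omega}.
\end{equation}
It has the $SU(2)$ invariant orthonormal coframe
\begin{equation}\label{frame}
e^1+ie^2=z_2dz_1-z_1dz_2,\qquad e^3=\mathrm{Im}(\bar z_1dz_1+\bar z_2dz_2),\qquad de^a=\epsilon^{abc}e^b\wedge e^c .
\end{equation}
The last relation says that $\curl e^a=2e^a$. The dual vector $e_3$ is a unit Killing field tangent to the Hopf fibres. In Minkowski coordinates,
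\begin{align}
\partial_\tau&=\Big(\tfrac12(1+t^2+r^2),\ t\vec x\Big),\nonumber\\
e_3&=\Big(tx_3,\ x_1x_3-x_2,\ x_2x_3+x_1,\ x_3^2+\tfrac12(1+t^2-r^2)\Big).\label{KH}
\end{align}
At $t=0$ the one-form $e^3$ is eight times the Hopf potential used in \cite{Kam,Mahato}.

From now on we work on the cylinder and drop the hats. Eqs.~\eqref{weyl}--\eqref{KH} give the Minkowski fields explicitly. At fixed $t$ we have $\Omega\sim r^2/2$, and the boost between $\partial_\tau$ and $\partial_t$ is bounded. A smooth solution on the cylinder therefore gives a smooth Minkowski solution with energy density $O(r^{-8})$ and finite energy.

The spectrum of curl on divergence free fields on $S^3$ consists of the integers $\lambda$ with $|\lambda|\ge2$. Take any such eigenfield, of any amplitude, and set
\begin{equation}\label{knot}
u=\partial_\tau,\quad T=\text{const},\quad \mu=0,\quad \mu_5=\frac{\lambda}{C},\quad A_\tau=0,\quad \partial_\tau\vec A=0,\quad \curl\vec A=\lambda\vec A .
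\end{equation}
Then $E$, $\omega$, $\Sigma$, $V$ and $V_5$ vanish, and so do $n$, $q_B$ and $\xi_{5B}$. The stress tensor and the axial current are those of a uniform fluid at rest, and are conserved. The electric current has $j^\tau=0$ and $\vec j=C\mu_5\vec B=\curl\vec B$, so Maxwell's equations hold. The sources $\vec j\cdot\vec E$, $\vec j\times\vec B$ and $\vec E\cdot\vec B$ are zero. Thus \eqref{knot} solves \eqref{eom} for every viscosity and conductivity.

In Minkowski space this is a ball of plasma which expands for $t>0$, with
\begin{equation}
\vec v=\frac{2t\,\vec x}{1+t^2+r^2},
\end{equation}
and whose field is sustained by the chiral magnetic current alone. The expansion is essential. A static uniform medium would need $\curl\vec B\propto\vec B$ on $\mathbb R^3$, which has no nonzero solution of finite energy \cite{Nad}.

To find the magnetic lines, note that each line of $\partial_\tau$ with $\rho<\pi$ crosses a slice of constant $t$ once, transversally. Projection along $\partial_\tau$ is thus a diffeomorphism from the slice onto $S^3$ minus a point. The laboratory magnetic field is the restriction of $F$ to the slice, which is the pullback of $dA$ by this diffeomorphism. Its lines therefore have, at every $t$, the topology of the lines of $\vec B$ on $S^3$.

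Enciso, Peralta-Salas and Torres de Lizaur proved the following \cite[Theorem 1.1]{EPT}. Let $\mathcal S$ be a finite union of disjoint closed curves and tubes in $S^3$. For every large enough odd $\lambda$ there are a field with $\curl\vec B=\lambda\vec B$ and a diffeomorphism of $S^3$ that takes $\mathcal S$ to a union of field lines and invariant tubes of $\vec B$. After a rotation this set avoids the point $\rho=\pi$. Putting $\vec A=\vec B/\lambda$ in \eqref{knot}, we conclude that \emph{every knot and link occurs, for all time, among the magnetic lines of an exact finite energy solution of \eqref{eom}}.

Torus knots can be written explicitly, by adapting the vacuum fields of \cite{Kedia}. For coprime $p,q\ge1$ let
\begin{equation}
A=a\,\mathrm{Re}\big[G\,(e^1+ie^2)\big],\qquad G=z_1^{p-1}z_2^{q-1}.
\end{equation}
Euler's identity gives $d[G(e^1+ie^2)]=(p+q)\,G\,dz_2\wedge dz_1$, and comparison with \eqref{frame} shows that $\lambda=p+q$. The vector $G(e_1+ie_2)=2G(z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2})$ annihilates $z_1^pz_2^q$ and maps its complex conjugate to a real function. Hence $\mathrm{Im}(z_1^pz_2^q)$ is constant along $\vec B$. It attains its maximum on a $(p,q)$ torus knot, where $\vec B\neq0$, and this knot is a closed field line.

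\section{Solutions along the Hopf fibres}

To include vorticity and chirality production, we take
\begin{equation}\label{ansatz}
A=a(\tau)\,e^3,\qquad u=\gamma\,\partial_\tau+w\,e_3,\qquad \gamma=\cosh Y(\tau),\quad w=\sinh Y(\tau),
\end{equation}
with $T$, $\mu$ and $\mu_5$ functions of $\tau$. A dot denotes $d/d\tau$. Let $\ell=w\,\partial_\tau+\gamma\,e_3$, a unit vector orthogonal to $u$. From $F=\dot a\,d\tau\wedge e^3+2a\,e^1\wedge e^2$, and the same formula for $du$ with $w$ in place of $a$, we get
\begin{equation}
E^\mu=-\dot a\,\ell^\mu,\qquad B^\mu=2a\,\ell^\mu,\qquad \omega^\mu=w\,\ell^\mu,\qquad E^\mu B_\mu=-2a\dot a .
\end{equation}
Also $\Delta^{\mu\nu}\partial_\nu\alpha=w\dot\alpha\,\ell^\mu$, and $\nabla\cdot u=\ell^\mu\ell^\nu\nabla_\mu u_\nu=w\dot Y$. The currents are therefore $j=nu+\kappa\ell$ and $j_5=n_5u+\kappa_5\ell$, and the pressure along $\ell$ is $P_L$, where
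\begin{align}
\kappa&=2a\xi_B+w\xi-\sigma(\dot a+Tw\dot\alpha)-\sigma_\times Tw\dot\alpha_5,\nonumber\\
\kappa_5&=2a\xi_{5B}+w\xi_5-\sigma_\times(\dot a+Tw\dot\alpha)-\sigma_5Tw\dot\alpha_5,\label{kappa}\\
P_L&=P-\tfrac43\eta w\dot Y .\nonumber
\end{align}

The ansatz is invariant under $U(2)$, so the spatial stress is a combination of $\delta^{ij}$ and $e_3^ie_3^j$ with coefficients depending on $\tau$ only. A unit Killing field is geodesic and divergence free, so this stress has no divergence. The divergence of $T^{\mu\nu}$ thus has only the components $\partial_\tau T^{\tau\tau}$ and $\partial_\tau T^{\tau3}$, and $\nabla\cdot j_5=\partial_\tau j_5^\tau$. Their sources are $-\dot a j^3$, $-\dot a j^\tau$ and $-2Ca\dot a$. Maxwell's equations read $j^\tau=0$ and $j^3=\ddot a+4a$. Each source is then a total derivative, and \eqref{eom} is equivalent to
\begin{subequations}\label{master}
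\begin{align}
\varepsilon\gamma^2+P_Lw^2+4aq_B\gamma w+\tfrac12\dot a^2+2a^2&=\mathcal E,\label{mE}\\
(\varepsilon+P_L)\gamma w+2aq_B(\gamma^2+w^2)&=\Pi,\label{mP}\\
n_5\gamma+\kappa_5w+Ca^2&=N,\label{mN}\\
n\gamma+\kappa w&=0,\label{mG}\\
\ddot a+4a&=nw+\kappa\gamma,\label{mA}
\end{align}
\end{subequations}
with constants $\mathcal E$, $\Pi$ and $N$. The Minkowski energy, evaluated at $t=0$, is $\mathcal E\int_{S^3}\Omega^{-1}=2\pi^2\mathcal E$.

The same divergence formulas show that \eqref{ansatz}, with arbitrary constants $T,\mu,Y,a$, solves the one-current equations of \cite{Mahato} for any dissipative conformal fluid, since the field is external there. We now solve the self-consistent system in three cases.

\medskip\noindent{\bf Case I:} rotating and steady on the cylinder.

Let all the functions be constant, with $w\ne0$ and $n\ne0$. Eqs.~\eqref{mE}--\eqref{mN} only define $\mathcal E$, $\Pi$ and $N$. Eqs.~\eqref{mG} and \eqref{mA} give $\kappa=-n\gamma/w$ and $4a=-n/w$. Inserting $\kappa=2a\xi_B+w\xi$ and writing $b=\xi/n$, we find
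\begin{equation}
b(\gamma^2-1)+\gamma=\tfrac12\xi_B .
\end{equation}
Hence a thermodynamic state $(T,\mu,\mu_5)$ gives the solution
\begin{equation}\label{rot}
\gamma=\frac{\xi_B+2b}{1+\sqrt{1+2b\xi_B+4b^2}},\qquad w=\pm\sqrt{\gamma^2-1},\qquad a=-\frac{n}{4w},
\end{equation}
whenever this $\gamma$ is real and exceeds one. Such states exist for every fluid of section 2. Fix $\mu\ne0$ and $\mu_5>2/C$, and let $T$ grow. Since $\xi$ and $n$ are odd in $\mu$ and $\partial n/\partial\mu>0$, homogeneity gives $b=O(1/T)$. Also $\xi_B\to C\mu_5$, so $\gamma\to C\mu_5/2>1$.

As in \cite{Mahato}, the velocity, vorticity and magnetic field at $t=0$ all follow the Hopf fibres. Here the plasma itself carries the current, the chiral conductivities take their true local values, and the viscosity and conductivities are arbitrary.

\medskip\noindent{\bf Case II:} rotating and time dependent.

Take the Landau frame, $\eta>0$ and a positive definite conductivity matrix. For $w\ne0$, eqs.~\eqref{master} can be rearranged as
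\begin{gather}
\varepsilon=\mathcal E-\tfrac12\dot a^2-2a^2-\frac{\Pi w}{\gamma},\qquad
\eta w\dot Y=\varepsilon-\frac{3\Pi}{4\gamma w},\qquad
\ddot a=-4a-\frac nw,\nonumber\\
\kappa=-\frac{n\gamma}{w},\qquad \kappa_5=\frac{N-Ca^2-n_5\gamma}{w}.\label{ode5}
\end{gather}
The first relation determines $T$, because $\varepsilon/T^4$ is a positive function of $\alpha$ and $\alpha_5$. The last two determine $\dot\alpha$ and $\dot\alpha_5$ through \eqref{kappa}. This is a smooth autonomous system for $(a,\dot a,Y,\alpha,\alpha_5)$, and \eqref{rot} is a fixed point.

By continuous dependence on initial data, all data near the fixed point give solutions for $|\tau|\le\pi$, and hence on the whole of Minkowski space. Those with $\dot a(0)\ne0$ have vorticity, dissipation and $E^\mu B_\mu\ne0$ together. We do not claim that they are stable, since first order hydrodynamics has spurious growing modes in a moving frame \cite{HL}.

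\medskip\noindent{\bf Case III:} neutral, with fields of any strength.

Set $Y=0$ and $\mu=0$. A neutral fluid feels no force from parallel electric and magnetic fields, a fact also used in \cite{Siddique}. Eq.~\eqref{mG} holds, and \eqref{mP} holds with $\Pi=0$. Using $d\varepsilon=Tds+\mu_5dn_5$, the other three equations become
\begin{equation}\label{particle}
M(\ddot\phi+\sigma\dot\phi)=-U'(\phi)+\mu_5W'(\phi),\qquad T\dot s=M\sigma\dot\phi^2,\qquad n_5=N-W(\phi),
\end{equation}
with
\begin{equation}
\phi=a,\qquad M=1,\qquad U=2a^2,\qquad W=Ca^2 .
\end{equation}
Here $T$, $\mu_5$ and $\sigma$ are functions of $(s,n_5)$. We keep the general notation for use in section 6. Differentiation shows that $\mathcal E=\varepsilon+\frac12M\dot\phi^2+U$ is conserved.

The solution exists for all $\tau\ge0$, and so for all $t\geq0$, whenever the set of states with $T>0$, $s\ge s(0)$ and $\varepsilon\le\mathcal E$ is compact. Indeed $s$ cannot decrease and $U\ge0$, so $(s,n_5)$ stays in this set. Conservation of $\mathcal E$ bounds $\phi$ and $\dot\phi$, and an orbit that stays in a compact set can be continued indefinitely.

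For a free massless gas the condition holds for all initial data, since $\varepsilon\le\mathcal E$ bounds $T$ and $|\mu_5|$ above, and $s\ge s(0)$ then bounds $T$ below. For the plasma dual to a charged AdS$_5$ black brane \cite{holo}, the equation of state is
\begin{equation}\label{RN}
\varepsilon=c_1s^{4/3}+c_2\,n_5^2\,s^{-2/3},\qquad c_1,c_2>0 .
\end{equation}
Here $T>0$ is equivalent to $\varepsilon<3c_1s^{4/3}$, so it suffices that $\mathcal E<3c_1s(0)^{4/3}$.

For \eqref{RN} with $\sigma=0$, and any $\eta$, the solution is explicit. The entropy density is constant, and $\mu_5=n_5/\chi_5$ with constant $\chi_5=s^{2/3}/2c_2$. Thus
\begin{equation}
\ddot a+\Big(4-\frac{2CN}{\chi_5}\Big)a+\frac{2C^2}{\chi_5}a^3=0 .
\end{equation}
Take $a(0)=a_0$, $\dot a(0)=0$ and $C\mu_5(0)<2$. From $\mathrm{cn}''=(2m-1)\,\mathrm{cn}-2m\,\mathrm{cn}^3$ we obtain
\begin{gather}
a=a_0\,\mathrm{cn}(k\tau|m),\qquad n_5=n_5(0)+Ca_0^2\,\mathrm{sn}^2(k\tau|m),\nonumber\\
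k^2=4-2C\mu_5(0),\qquad m=\frac{C^2a_0^2}{\chi_5k^2}.\label{cn}
\end{gather}
This holds to all orders in $C$ and $a_0$. At $m=1$ it is the elementary solution $a=a_0/\cosh k\tau$.

\medskip\noindent{\bf Chiral charge and charge separation.}

The following calculation applies to all three cases. The flux of a current through a hypersurface is Weyl invariant. A slice of constant $t$ is a graph $\tau=\tau_t(\rho)$, where $\sin\tau_t=t(\cos\tau_t+\cos\rho)$. We have $\tau_0=0$, and $\tau_t\to\pi-\rho$ as $t\to\infty$. Let $\vartheta$ be the angle between $\vec x$ and the $x_3$ axis. Then $e_3(\rho)=\cos\vartheta$, so a current $j^\tau\partial_\tau+j^3e_3$ has, per unit solid angle $do$, the charge
\begin{equation}\label{flux}
\frac{dQ}{do}=\int_0^\pi\big[j^\tau(\tau_t)-j^3(\tau_t)\,\tau_t'(\rho)\cos\vartheta\big]\sin^2\!\rho\,d\rho .
\end{equation}
For the axial current $j_5^\tau=N-Ca^2$, and the second term drops out of the angular integral. The chiral charge produced between $t=0$ and $t=\infty$ is therefore
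\begin{equation}\label{dQ5}
\Delta Q_5=4\pi C\int_0^\pi\big[a(0)^2-a(\tau)^2\big]\sin^2\!\tau\,d\tau .
\end{equation}

In case III its sign can be found for any equation of state and conductivity. Let $a(0)=a_0\ne0$ and $\dot a(0)=0$. Conservation of energy, convexity of $\varepsilon$ and $s\ge s(0)$ give
\begin{equation}
2(a_0^2-a^2)-\tfrac12\dot a^2=\varepsilon-\varepsilon(0)\ \ge\ \mu_5(0)\,[n_5-n_5(0)]=C\mu_5(0)(a_0^2-a^2),
\end{equation}
that is, $[2-C\mu_5(0)](a_0^2-a^2)\ge\frac12\dot a^2$. If $C\mu_5(0)\ne2$, then $\ddot a(0)\ne0$ and $a$ is not constant. It follows that
\begin{equation}
0<\Delta Q_5\le2\pi^2Ca_0^2\quad\text{if }C\mu_5(0)<2,\qquad
\Delta Q_5<0\quad\text{if }C\mu_5(0)>2 .
\end{equation}
The upper bound is $C/2$ times the initial magnetic helicity. Below the threshold the field gives helicity to the fermions. Above it the field grows at their expense, which is a nonlinear form of the chiral plasma instability \cite{JS}. At the threshold we recover \eqref{knot} with $\lambda=2$.

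For the electric current $j^\tau=0$, so the charge density vanishes everywhere at $t=0$. Write $j^3=\dot J$. An integration by parts turns \eqref{flux} into $\cos\vartheta\int_0^\pi J(\tau_t)\sin2\rho\,d\rho$. The integrand is bounded, so we may let $t\to\infty$ inside it. Integrating by parts again gives $\cos\vartheta\int_0^\pi j^3\sin^2\!\tau\,d\tau$. Finally $j^3=\ddot a+4a$ and $(\partial_\tau^2+4)\sin^2\!\tau=2$, with no boundary terms, so
\begin{equation}\label{dipole}
\frac{dQ}{do}\bigg|_{t\to\infty}=2\cos\vartheta\int_0^\pi a(\tau)\,d\tau .
\end{equation}
The outgoing charge is a pure dipole. The half spaces $\pm x_3>0$ receive the charges $\pm2\pi\int_0^\pi a\,d\tau$. For the steady solutions this is $\pm2\pi^2a$, and in the neutral one all of it is carried by the chiral magnetic current.

\section{Stability of the Hopf solution}

We now perturb \eqref{knot} with no symmetry assumption, in the frame $\beta=0$. Let $\vec B_0$ be the background field and $\vec v$ the velocity perturbation on $S^3$. Put
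\begin{equation}
\chi=\frac{\partial n}{\partial\mu},\qquad \psi=T\,\delta\alpha_5=\delta\mu_5-\frac{\mu_5}{T}\delta T,\qquad \vec V=\vec E+\vec v\times\vec B_0-\nabla\delta\mu .
\end{equation}
The vortical terms drop out at linear order, because $\xi=0$ in the background and $\delta\vec\omega=\frac12\curl\vec v$ has no divergence. Using $\delta B^\tau=\vec B_0\cdot\vec v$ and $C\mu_5=\lambda$, the linearized equations are
\begin{subequations}\label{lin}
\begin{align}
\partial_\tau\delta s+s\,\dv\vec v&=-\frac{\mu_5}{T}\sigma_5\nabla^2\psi,\label{l1}\\
\partial_\tau\delta n_5+n_5\,\dv\vec v&=\sigma_5\nabla^2\psi+C\vec B_0\cdot(\vec E-\nabla\delta\mu),\label{l2}\\
\partial_\tau(\chi\,\delta\mu+\lambda\vec B_0\cdot\vec v)&=-\sigma\,\dv\vec V-C\vec B_0\cdot\nabla\delta\mu_5,\\
\partial_\tau(h\vec v+\lambda\,\delta\mu\,\vec B_0)&=-\nabla\delta P+\eta\,\dv\Sigma+\sigma\vec V\times\vec B_0,\\
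\partial_\tau\vec E&=\curl\delta\vec B-\lambda\,\delta\vec B-\sigma\vec V-C\,\delta\mu_5\vec B_0,\\
\partial_\tau\delta\vec B&=-\curl\vec E .
\end{align}
\end{subequations}
Eq.~\eqref{l1} follows from \eqref{l2} and the energy equation $\partial_\tau\delta\varepsilon+h\,\dv\vec v=\lambda\vec B_0\cdot(\vec E-\nabla\delta\mu)$.

Write $\delta\vec B=\curl\delta\vec A$ with $\dv\delta\vec A=0$. Guided by Woltjer's principle of least energy at fixed helicity \cite{Woltjer}, we define
\begin{multline}
I=\frac12\int_{S^3}\Big[\delta T\,\delta s+\delta\mu_5\,\delta n_5+\chi\,\delta\mu^2+2\lambda\,\delta\mu\,\vec B_0\cdot\vec v+h|\vec v|^2\\
+|\vec E|^2+|\delta\vec B|^2-\lambda\,\delta\vec A\cdot\delta\vec B\Big].
\end{multline}
Multiply the six equations \eqref{lin} by $\delta T$, $\delta\mu_5$, $\delta\mu$, $\vec v$, $\vec E$ and $\delta\vec B-\lambda\,\delta\vec A$ respectively, add them, and integrate over $S^3$. The time derivatives give $\dot I$, since the Hessian of $\varepsilon$ and the operator curl are symmetric. The terms with $\dv\vec v$ cancel the pressure term, because $\delta P=s\,\delta T+n_5\,\delta\mu_5$. The terms bilinear in $\vec E$ and $\delta\vec B$ cancel, and so do the two terms $\pm C\,\delta\mu_5\vec B_0\cdot\vec E$. The remaining anomalous terms add up to $-C\vec B_0\cdot\nabla(\delta\mu\,\delta\mu_5)$, whose integral is zero. We are left with
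\begin{equation}\label{Idot}
\dot I=-\int_{S^3}\Big[\sigma|\vec V|^2+\sigma_5|\nabla\psi|^2+\tfrac12\eta\,\Sigma_{ij}\Sigma^{ij}\Big]\le0 .
\end{equation}

Now take $\lambda=2$ and $A=a\,e^3$ with $a\neq0$, so that $|\vec B_0|=2|a|$. The fluid part of $I$ is positive definite if
\begin{equation}\label{cond}
16a^2<h\chi .
\end{equation}
This is a mild condition, as $h\chi$ scales like $T^6$. Expand $\delta\vec A$ in eigenfields $\delta\vec A_l$ of curl with eigenvalue $l$, $|l|\ge2$. The magnetic part of $I$ is
\begin{equation}
\frac12\sum_l l(l-2)\|\delta\vec A_l\|^2\ \ge\ \frac16\sum_{l\ne2}\|\delta\vec B_l\|^2 .
\end{equation}
So \eqref{Idot} bounds the $L^2$ norm of every perturbation for all $\tau\ge0$, apart from the components of $\delta\vec A$ along the three forms $e^1,e^2,e^3$ that span the eigenspace $l=2$. The component along $e^3$ is bounded as well, because \eqref{l2} shows that $\int(\delta n_5+C\vec B_0\cdot\delta\vec A)$ is conserved. The other two are infinitesimal rotations of the background.

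Thus, \emph{under condition \eqref{cond}, the neutral Hopf solution is linearly stable up to rotations of $S^3$}, uniformly in time and wavelength. For $|\lambda|\ge3$ the form $I$ is indefinite and the argument does not apply.

\section{Non-abelian sphaleron solution}

A sphaleron in the strict sense sits on a barrier between vacua of different winding number. To obtain one, we couple the fluid to an $SU(2)$ field with $F^a=dA^a-\frac g2\epsilon^{abc}A^b\wedge A^c$. Eqs.~\eqref{eom} become
\begin{equation}
\nabla_\mu T^{\mu\nu}=F^{a\,\nu\lambda}j^a_\lambda,\qquad \nabla_\mu j_5^\mu=CE^{a\mu}B^a_\mu,\qquad D_\nu F^{a\,\mu\nu}=j^{a\mu},
\end{equation}
with $C=N_fg^2/4\pi^2$ for $N_f$ Dirac doublets. At zero colour chemical potential, gauge invariance forbids terms linear in $E^a$ or $B^a$ in $T^{\mu\nu}$ and $j_5^\mu$. The colour current is
\begin{equation}
j^{a\mu}=\sigma E^{a\mu}+C\mu_5B^{a\mu},
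\end{equation}
where $\sigma$ is now the colour conductivity. This is the current of \cite{AY} without its noise term. At fixed $g$ the system is again Weyl covariant.

We take $u=\partial_\tau$, with $s$ and $n_5$ functions of $\tau$, and use the $SO(4)$ symmetric potential known from the vacuum theory \cite{LS}:
\begin{equation}
gA^a=(1+f(\tau))\,e^a,\qquad g\vec E^a=-\dot f\,e_a,\qquad g\vec B^a=(1-f^2)\,e_a .
\end{equation}
Gauss's law holds because $\dv e_a=0$ and $\epsilon^{abc}e_b\cdot e_c=0$. The force $\vec j^a\times\vec B^a$ vanishes, so the fluid stays at rest on $S^3$. Since $\epsilon^{abc}e_b\times e_c=2e_a$, the covariant curl of $g\vec B^a$ is $-2f(1-f^2)e_a$. Amp\`ere's law, the anomaly equation and $\dot\varepsilon=\vec j^a\cdot\vec E^a$ then give
\begin{equation}\label{sph}
\ddot f+\sigma\dot f=(1-f^2)(2f+C\mu_5),\qquad
\dot n_5=-\frac{3C}{g^2}(1-f^2)\dot f,\qquad
T\dot s=\frac{3\sigma}{g^2}\dot f^2 .
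\end{equation}
These are eqs.~\eqref{particle} with
\begin{equation}
\phi=f,\qquad M=\frac{3}{g^2},\qquad U=\frac M2(1-f^2)^2,\qquad W=MC\Big(f-\frac{f^3}{3}\Big).
\end{equation}
The existence proof of case III applies unchanged. In particular, for a free gas all initial data in this ansatz give a smooth finite energy solution for all $t\ge0$.

The Chern--Simons number on $S^3$ is $N_{CS}=\frac12+\frac34(f-f^3/3)$, so the vacua $f=-1$ and $f=1$ have winding numbers $0$ and $1$. For $|C\mu_5|<2$ there is a steady solution between them, for any $\sigma$ and $\eta$:
\begin{equation}\label{fstar}
f=f_*=-\frac{C\mu_5}{2},\qquad N_{CS}=\frac12-\frac{3C\mu_5}{8}+\frac{C^3\mu_5^3}{32}.
\end{equation}
Its gauge field energy in Minkowski space is $3\pi^2(1-f_*^2)^2/g^2$. At $\mu_5=0$ the gauge field is the exploding sphaleron of pure Yang--Mills theory \cite{OCS}. A chiral imbalance moves it along the barrier and lowers this energy.

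Perturb \eqref{fstar} at fixed $N$ and $s$; the entropy produced is of second order. With $\chi_5^{-1}=(\partial^2\varepsilon/\partial n_5^2)_s$, a mode $\delta f\propto e^{\Gamma\tau}$ obeys
\begin{equation}
\Gamma^2+\sigma\Gamma=(1-f_*^2)\Big[2-\frac{3C^2(1-f_*^2)}{g^2\chi_5}\Big].
\end{equation}
At high temperature $\chi_5\sim T^2$ is large and the right side is positive. Exactly one root is then positive, as expected of a sphaleron. Both the conductivity and the back-reaction of the fermions slow the decay.

For any solution of \eqref{sph}, $n_5+N_fN_{CS}/\pi^2$ is constant. Eq.~\eqref{flux} then gives the chiral charge produced in Minkowski space after $t=0$,
\begin{equation}
\Delta Q_5=-\frac{4N_f}{\pi}\int_0^\pi\big[N_{CS}(\tau)-N_{CS}(0)\big]\sin^2\!\tau\,d\tau .
\end{equation}
This is $-2N_f$ times a weighted average of the change in $N_{CS}$. The average need not be an integer, as is known for the vacuum solutions \cite{FKS}. Fermion production in a fixed sphaleron background was computed in \cite{SZ}. In \eqref{sph} the chirality and the heat produced also act back on the field.

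\section{Conclusion and future directions}

We have given localized solutions of dissipative anomalous hydrodynamics with dynamical gauge fields and a prescribed conformal equation of state. They include magnetic knots of every type \eqref{knot}, a rotating Hopf plasma \eqref{rot}, an explicit exchange of helicity and chirality \eqref{cn}, and a non-abelian sphaleron \eqref{fstar}. When the conductivity is nonzero, chirality production is governed exactly by the ordinary differential equations \eqref{ode5} or \eqref{particle}. We proved existence for these but have not solved them in closed form. Since the solutions couple three dimensional flow, Ohmic heating and the anomaly, they can serve as tests of numerical codes.

The physical range of the solutions has limits. Higher derivative terms are small when the initial central temperature satisfies $TL\gg|\lambda|$, with $\lambda=2$ for the Hopf family, and the fields and their rates of change are small on the thermal scale. We have neglected fermion masses and the running of the couplings. The threshold $C\mu_5=2$ corresponds in electrodynamics to $\mu_5L$ of order $4\pi^2/e^2$. The self-sustained abelian knots are therefore more relevant to cosmological and stellar plasmas than to heavy ion collisions, where the decaying solutions of case III and those of section 6 are the appropriate models.

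Several questions remain. We have not established nonlinear stability of the Hopf solution, or followed the decay of the higher knots. The rotating solutions should also be studied in a causal theory of dissipation. The symmetry argument behind \eqref{master} applies to any Weyl covariant constitutive relations, so that problem again reduces to ordinary differential equations.

\end{document}
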